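\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\RT}[1]{\langle #1\rangle^{RT}_{\calC}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\poly}{poly}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Hardness of quantum invariants on non-Haken 3-manifolds]{Hardness of computation of quantum invariants on non-Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

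\begin{document}

\begin{abstract}
Most quantum invariants of 3-manifolds are \#\texttt{P}-hard to compute. Ennes and Maria showed that they remain so on hyperbolic manifolds without incompressible surfaces below a fixed genus. We prove that incompressible surfaces can be removed altogether. Given a Heegaard splitting of genus $g\geq 2$ of a closed 3-manifold $M$ and an integer $k$, a deterministic algorithm outputs a splitting of the same genus, and of Hempel distance at least $k$, of a hyperbolic \emph{non-Haken} manifold $M'$. The running time is polynomial in $k$ and in the size of the input. For a prescribed modular category, $M$ and $M'$ have the same Reshetikhin--Turaev invariant, except for one unavoidable root of unity when $b_1(M)$ is odd. The main tool is a uniform, quantitative form of Hatcher's theorem on boundary slopes for a family of links on which every 3-manifold is a surgery. For quantum invariants, this settles the question of Ennes and Maria on the hardness of computation for non-Haken manifolds.
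\end{abstract}

\maketitle

\section{Introduction}
A modular category $\calC$ assigns to each closed oriented 3-manifold $M$ a number $\RT{M}$, its \emph{Reshetikhin--Turaev (RT) invariant} \cite{turaev}. These \emph{quantum invariants} are given by finite formulas, but they are rarely easy to evaluate. Galindo \cite{galindo} recently proved that exact evaluation is \#\texttt{P}-hard unless $\calC$ is pointed. For some categories even coarse approximation is \#\texttt{P}-hard \cite{alagic}.

One may hope that the difficulty comes from special features of the hard instances. Those of \cite{galindo}, for example, are graph manifolds, in which a graph is encoded by incompressible tori. Samperton \cite{samperton} showed that quantum invariants of knots are no easier on hyperbolic knots, and Ennes and Maria \cite{EM} proved a counterpart for closed manifolds. From a Heegaard diagram of genus $g$ they compute three diagrams of genus $g+1$, one of which has Hempel distance at least $k$. This makes the manifold hyperbolic, and it excludes incompressible surfaces of small genus compared with $k$ \cite{hartshorn}. The degree of their running time grows with $k$, so only a bounded range of genera is excluded. They leave open the hardness of computation for non-Haken manifolds, the reduction to splittings of minimal genus, and the case of surgery presentations. We resolve these three questions.

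Like \cite{samperton,EM}, we modify the input by $N$-th powers of Dehn twists. The effect of such \emph{congruences} on quantum invariants was studied by Lackenby \cite{lackenby} and Gilmer \cite{gilmer}. The curves we twist about are due to Agol \cite{agol} and Li \cite{li}. Agol used a periodic path of pants decompositions of a punctured sphere to build non-Haken manifolds of large genus. Li lifted this path to a closed surface and obtained non-Haken manifolds with splittings of large distance. Both choose the twisting exponents by Hatcher's theorem on boundary slopes \cite{hatcher}, which gives no bound on them. General normal surface estimates are exponential, which is too much for a reduction.

Our main new ingredient is Proposition \ref{prop: slopes}. It shows that, when the path is closed up suitably, \emph{any} exponents above an absolute constant will do, whatever the genus and the length of the path. Their residues modulo $N$ are then free to encode an arbitrary input. We also show that the same exponents make the distance grow linearly, and we control the phase of the invariant.

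The main result is stated in full as Theorem \ref{th: main} in Section \ref{sec: main}. All closed 3-manifolds are connected and oriented, and $\Sigma$ is the closed oriented surface of genus $g\geq 2$.

\begin{theorem}
Let $\calC$ be a modular category, with anomaly $\kappa$. Given an integer $k$ and a genus $g$ Heegaard diagram of size $m$ of a closed 3-manifold $M$, one can compute in deterministic time $\poly(m,k)$ a triangulation and a genus $g$ Heegaard splitting of a hyperbolic non-Haken manifold $M'$. The splitting has Hempel distance at least $k$, and
\[
\RT{M'}=\begin{cases}\RT{M}&\text{if $b_1(M)$ is even,}\\ \kappa\,\RT{M}&\text{if $b_1(M)$ is odd.}\end{cases}
\]
\end{theorem}

\begin{remark}
The anomaly $\kappa$ is a root of unity, and it cannot be dropped (Remark \ref{rm: phase}). It has no effect on complexity. For $k>2g$ the output is the unique minimal genus splitting of $M'$. In contrast with \cite{EM}, the splitting is output as a word in Dehn twists, since an explicitly drawn diagram of distance $k$ has size exponential in $k$.
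\end{remark}

Section \ref{sec: background} collects the results we use. Section \ref{sec: algorithms} converts the input into a surgery on a standard link. Section \ref{sec: main} studies these surgeries and proves the main theorem, and Section \ref{sec: consequences} derives the hardness results.

\section{Background material}\label{sec: background}
We use standard facts on surfaces from \cite{FM}, and on incompressible and normal surfaces from \cite{matveev}.

\subsection{Curves in surfaces}\label{sec: curves}
Put $n=2g+2$. We identify the equator of the round sphere with $\mathbb{R}/n\Z$ and \emph{mark} its $n$ integer points. We view $\Sigma$ as the double cover branched over the marked points. Let $a_r$ be the preimage of the equatorial arc $[r,r+1]$. For $1\leq r\leq g$, let $m_r$ be a lift of a round circle enclosing the marked points $1,\dots,2r$, chosen so that $m_r,a_{2r+1},m_{r+1}$ bound a pair of pants for $r<g$. Thus $m_1=a_1$ and $m_g=a_{2g+1}$ up to isotopy. The curves $a_1,\dots,a_{2g+1},m_2,\dots,m_{g-1}$ are the \emph{Lickorish curves}, and the Dehn twists $\tau_c$ about them generate $\Mod(\Sigma)$. A \emph{word} is a word in these twists and their inverses. If two curves $x,y$ meet once, then $\tau_x\tau_y(x)=y$.

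Two multicurves \emph{cross} if their geometric intersection number is positive. If $x$ and $y$ cross a curve $c$, then $d_c(x,y)$ denotes the diameter of the union of their projections to the arc graph of the annular cover associated with $c$ \cite[Section 2.4]{MM}. It satisfies the triangle inequality and the following properties.
\begin{itemize}
\item[(A1)] If $x$ and $y$ do not cross, then $d_c(x,y)\leq 1$. If $d_c(x,y)\geq 3$, then some arc in the projection of $x$ meets some arc in the projection of $y$ at least twice.
\item[(A2)] Let $f$ be a product of powers of twists about disjoint, non-isotopic curves, one of which is $c$, with exponent $q\in\Z$. Then $d_c(x,f(x))$ differs from $|q|$ by at most $5$.
\item[(A3)] If $c,c',x$ cross pairwise and $d_c(x,c')\geq 10$, then $d_{c'}(x,c)\leq 4$.
\end{itemize}
For (A2), note that in the annular cover the twists along the non-closed lifts fix an arc joining the two boundary circles, so they move each endpoint by less than a full turn. Property (A3) is Behrstock's inequality \cite{behrstock}, with Leininger's constants \cite{mangahas}.

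\subsection{Heegaard splittings and incompressible surfaces}
A collection $\gamma$ of disjoint curves that cuts $\Sigma$ into planar pieces determines a handlebody $V_\gamma$ in which these curves bound disks. Enlarging the collection does not change $V_\gamma$. A \emph{meridian} is an essential curve that bounds a disk in the handlebody. A Heegaard splitting is a pair $(V,W)$ of handlebodies with boundary $\Sigma$. Its \emph{Hempel distance} is the least distance, in the curve graph, between a meridian of $V$ and a meridian of $W$.

\begin{theorem}[\cite{hempel,perelman,ST}]\label{th: hempel}
Suppose that $M$ has a genus $g$ splitting of distance $d$. If $d\geq 3$, then the splitting is strongly irreducible and $M$ is hyperbolic, hence irreducible. If $d>2g$, then it is the unique splitting of $M$ of minimal genus, up to isotopy.
\end{theorem}

A closed irreducible 3-manifold is \emph{non-Haken} if it contains no closed orientable incompressible surface of positive genus. This forces $b_1=0$. In an irreducible manifold bounded by incompressible tori, we call a properly embedded orientable surface \emph{essential} if its components are $\pi_1$-injective and none is a sphere, a disk or a boundary-parallel annulus. Such a surface is boundary-incompressible. It can be isotoped to be normal in any triangulation without increasing its number of intersections with any edge.

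\subsection{Quantum invariants for 3-manifolds}
Let $d_i$ and $\theta_i$ be the dimensions and twists of the simple objects of $\calC$. Fix a square root $D$ of $\sum d_i^2$, and call $\kappa=D^{-1}\sum\theta_id_i^2$ the \emph{anomaly}. If $M$ is obtained by surgery on a framed link $\calL\subset S^3$ whose linking matrix has signature $s$, then \cite{turaev}
\begin{equation}\label{eq: RT}
\RT{M}=\kappa^{-s}D^{-\#\calL-1}\{\calL\}.
\end{equation}
Here $\{\calL\}$ is a weighted sum over the colorings of $\calL$ by simple objects. Adding $1$ to the framing of a component of color $i$ multiplies the corresponding term by $\theta_i$.

By Vafa's theorem \cite[Theorem 3.1.19]{BK}, $\kappa$ and the $\theta_i$ are roots of unity. A \emph{Vafa constant} for $\calC$ is any $N\geq1$ with $\kappa^N=1$ and $\theta_i^N=1$ for all $i$. The sum $\{\calL\}$ depends on the framings only modulo $N$.

\subsection{Relevant data structures}
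As in \cite{EM}, a \emph{Heegaard diagram} is a triangulated surface with two normal multicurves $\alpha,\beta$, listed crossing by crossing, and it presents $(V_\alpha,V_\beta)$. Its size is the number of triangles plus the number of crossings with edges. A triangulated 3-manifold yields such a diagram in polynomial time, on the boundary of a neighborhood of its 1-skeleton.

Let $V_0$ be the handlebody with meridians $m_1,\dots,m_g$. A \emph{Heegaard word} is a word $\phi$, and it presents $(V_0,\phi V_0)$. We orient the manifold of a splitting $(V,W)$ so that $1/q$ surgery on a curve $c\subset\Sigma$, relative to the surface framing, gives $(V,\tau_c^qW)$.

\section{Algorithms and constructions for Heegaard splittings}\label{sec: algorithms}

\subsection{Converting diagrams into words}
This subsection is needed only when the input is not already a word. Fix the standard system of $2g$ based loops on $\Sigma$, in which the two loops of the $r$-th handle are freely homotopic to $m_r$ and $a_{2r}$. They cut $\Sigma$ into a $4g$-gon, and we describe curves by their arcs in this polygon.

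\begin{lemma}\label{lm: twist word}
If a nonseparating curve $c$ meets the standard loops in $m$ points, then a word for $\tau_c$ can be computed in time $\poly(m,g)$.
\end{lemma}

\begin{proof}
Suppose first that $c$ misses a loop $x$, and let $y$ be the other loop of the same handle. Cut $\Sigma$ along $x$ and cap one boundary circle with a disk $p$, obtaining a surface $S$. Pushing $p$ along a framed loop in $S$ gives an element of $\Mod(\Sigma)$ that depends multiplicatively on the loop \cite[Section 4.2]{FM}. The group of framed loops is generated by the rotation of $p$, which gives $\tau_x^{\pm1}$, and by the loops of the other handles. The push along each generator is conjugate, by $O(g)$ transpositions of adjacent handles, to one of a fixed finite list of classes supported on two adjacent handles. These classes and the transpositions have words of bounded length. So we can write a word in polynomial time for the push along any framed loop of polynomial complexity.

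Join $p$ to $c$ by an arc and push $p$ around the resulting simple loop. With the appropriate direction and framing we obtain $f=\tau_c\tau_{c'}^{-1}$, where $c$, $c'$ and $\partial p$ bound a pair of pants. Follow an arc from $\partial S$ until it first meets this pair of pants, and continue it across to $p$. It closes up to a curve $d\subset \Sigma$ that meets $x$ once and $c\cup c'$ once. Pushing $p$ along $y$ and back along $d$ carries $y$ to $\tau_x^r(d)$ for some $r$. We rename this curve $d$, which preserves the intersection pattern, and get a word for $\tau_d$ by conjugation. If $d$ meets $c$, then $c=\tau_df(d)$. Otherwise $c'=\tau_d^{-1}f(d)$ and $\tau_c=f\tau_{c'}$. In both cases we have a word for $\tau_c$.

Now suppose that $c$ meets every loop. The arcs of $c$ cut the polygon into regions. If every region touched only one side of $c$, then regions adjacent across a loop would touch the same side, and $c$ would separate. So some region contains a chord joining the two sides of $c$. Splitting $c$ along this chord gives curves $u,v$ that meet once, with $c=\tau_u^{\pm1}(v)$. They meet the loops in $m_u$ and $m_v$ points, where $m_u+m_v=m$, and we name them so that $1\leq m_u\leq m_v$. We recurse using $\tau_c=\tau_u^{\pm1}\tau_v\tau_u^{\mp1}$. Since $2m_u^2+m_v^2\leq m^2$, this writes $\tau_c$ as a product of at most $m^2$ twists covered by the first case.
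\end{proof}

The next proof is a discrete form of the Cerf theory of Hatcher and Thurston \cite{HT}. See \cite{CT,LY} for related quantitative results.

\begin{proposition}\label{prop: diagram to word}
A Heegaard diagram can be converted in polynomial time into a Heegaard word for the same splitting.
\end{proposition}

\begin{proof}
Compute a canonical system of loops \cite{LPVV}, and use it to identify the surface with $\Sigma$. Overlaying all curves gives a cellulation of polynomial size in which each of $\alpha$, $\beta$ and $m_1\cup\dots\cup m_g$ is a disjoint union of edge cycles.

Given an ordering of the edges, let $U_0\subset U_1\subset\cdots$ be strictly nested subsurfaces, where $U_r$ is a regular neighborhood of all the vertices and the first $r$ edges. The curves $\partial U_r$ cut $\Sigma$ into disks, annuli and pairs of pants, so they determine a handlebody. It is $V_\alpha$ if the edges of $\alpha$ come first, and similarly for $V_\beta$ and $V_0$.

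Exchanging the edges in positions $r$ and $r+1$ changes only $\partial U_r$. This multicurve lies in $Z=\overline{U_{r+1}- U_{r-1}}$, which consists of annuli with two bands attached. If $Z$ is planar, the handlebody does not change. Otherwise the bands are attached to one circle with alternating feet, and $Z$ has genus one. The old and new $\partial U_r$ then contain curves $x$ and $y$, running over the two bands, that meet once up to isotopy. Each of them cuts $Z$ into planar pieces. The map $\tau_x\tau_y$ is supported in $Z$ and sends $x$ to $y$, so it carries the old handlebody to the new one.

Any two orderings differ by quadratically many exchanges. Lemma \ref{lm: twist word} therefore gives words with $V_\alpha=\phi_\alpha V_0$ and $V_\beta=\phi_\beta V_0$. We output $\phi_\alpha^{-1}\phi_\beta$.
\end{proof}

\subsection{A link that carries every splitting}\label{sec: link}
We describe the lifted Agol path of \cite{agol,li}, and close it up by folding its ends.

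Let $R$ be a positive multiple of $n$. A \emph{node} is a pair $(i,j)$, with \emph{row} $0\leq i\leq R$ and \emph{column} $2\leq j\leq 2g$. Let $D_{i,j}$ be the round disk, centered on the equator, that meets it in $[i+1-j/n,\,i+j+j/n]$. It contains the marked points $i+1,\dots,i+j$. Let $\Sigma_{i,j}\subset\Sigma$ be its preimage. The \emph{curves of the node} are the components of $\partial\Sigma_{i,j}$. There is one if $j$ is odd, and there are two if $j$ is even. For $j\in\{2,2g\}$ the two are parallel, and we replace them by the core of the annulus between them. Any $n$ consecutive rows contain all the Lickorish curves.

Order the nodes lexicographically. Any $2g-1$ consecutive nodes have nested disks, one in each column. Their curves form a pants decomposition of $\Sigma$, which we call a \emph{layer}. Each pair of pants lies between two \emph{neighboring} nodes, and has one boundary circle on each side of a curve that faces it at these nodes. When they exist, the lower and upper \emph{left} neighbors of $(i,j)$ are $(i,j-1)$ and $(i+1,j-1)$. Its lower and upper \emph{right} neighbors are $(i-1,j+1)$ and $(i,j+1)$.

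Passing from the layer that starts at $(i,j)$ to the next one replaces $(i,j)$ by $(i+1,j)$. The curves of these two nodes cross each other and fill the subsurface
\[
Y_{i,j}=\overline{\Sigma_{i,j+1}-\Sigma_{i+1,j-1}},
\]
where $\Sigma_{i,1}=\emptyset$ and $\Sigma_{i,2g+1}=\Sigma$ by convention. For $j\in\{2,2g\}$ this is a one-holed torus. We call $(i,j)$, $(i+1,j)$, $(i+1,j-1)$ and $(i,j+1)$ the bottom, top, left and right nodes of $Y_{i,j}$.

Start from a copy of $\Sigma$. For each move in turn, stack on it a copy of $Y_{i,j}\times[0,1]$ with $\partial Y_{i,j}\times[0,1]$ collapsed to $\partial Y_{i,j}$. The result is $\Sigma\times[0,1]$. Every layer sits in it as a surface isotopic to a level, and consecutive layers share their common curves and pants.

Reflection in the great circle $\partial D_{0,g+1}$ preserves the equator and the set of marked points, and exchanges $\partial D_{0,j}$ with $\partial D_{0,n-j}$. Let $\sigma$ be its lift that fixes $\partial\Sigma_{0,g+1}$ pointwise. Fold both ends of $\Sigma\times[0,1]$ by identifying $x$ with $\sigma(x)$. This gives the splitting $(V,V)$, where $V\cong\Sigma_{0,g+1}\times[0,1]$. The preimages of the $g$ nested northern semicircles joining $r$ to $n+1-r$, for $2\leq r\leq g+1$, form a system $\delta$ of meridians of $V$. It contains $a_{g+1}$. A braid with $O(g^2)$ letters carries the arcs $[2r-1,2r]$ to nested semicircles, and it lifts to a word $h$ with $V=hV_0$.

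The curves of all the nodes form a link $L$ in the folded manifold. In rows $0$ and $R$, the curves in columns $j>g+1$ have been identified with those in columns $n-j$, and we do not list them again. Each component $c$ has a meridian $\mu_c$ and a longitude $\lambda_c$ given by the layers. Let $X$ be the exterior of $L$. For an integer vector $q=(q_c)$, let $M(q)$ be obtained from $X$ by attaching solid tori $T_c$ along the slopes $\mu_c+q_c\lambda_c$.

This surgery reglues by $\tau_c^{q_c}$ along the last layer containing $c$. Hence $M(q)$ has the splitting
\[
(V,\psi V),\qquad \psi=\prod_c\tau_c^{q_c},
\]
with factors in lexicographic order from left to right. For $0<i<R$, the layer formed by row $i$ is a Heegaard surface of this splitting.

For a node $v$, let $\psi_v$ be the product of the factors at the nodes before $v$. The \emph{twisted curves} of $v$ are the images of its curves under $\psi_v$, and we put $\Sigma'_v=\psi_v(\Sigma_v)$. If $u$ and $v$ share a layer, then $\psi_u^{-1}\psi_v$ is a product of twists about curves of that layer. Therefore
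\begin{equation}\label{eq: twisted}
\psi_u\text{ also carries $\Sigma_v$ to $\Sigma'_v$, and the curves of $v$ to its twisted curves.}
\end{equation}
Away from the folds, $M(q)$ is a product $\Sigma\times(0,1)$. Up to isotopy, its projection $\pi$ to $\Sigma$ restricts to $\psi_u$ on the layer that starts at $u$. So $\pi$ maps the pair of pants between neighbors $u$ and $v$ onto the one between $\partial\Sigma'_u$ and $\partial\Sigma'_v$.

The pants cut $X$ into \emph{blocks} $B_{i,j}\cong Y_{i,j}\times[0,1]$. These are handlebodies in which the adjacent pants are $\pi_1$-injective. So $X$ is irreducible and the pants are $\pi_1$-injective in $X$. As $X$ is not a solid torus, its boundary is incompressible.

Triangulate $S^3$ with four tetrahedra, as the join of two bigons. The first bigon $E$ has vertices $u,u'$ and edges $e_1,e_2$. The second bigon $E'$ has vertices $v,v'$ and edges $f_1,f_2$.

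\begin{lemma}\label{lm: blocks}
The block $B_{i,j}$ is the exterior in $S^3$ of the graph $\Theta=E\cup E'\cup uv\cup u'v'$ if $2<j<2g$, and of $\Theta=E\cup E'\cup uv$ otherwise. Its pants correspond to the trivalent vertices. The resulting decompositions into truncated tetrahedra agree along the pants, and each $\mu_c$ is an edge cycle.

If $2<j<2g$, the block is also a product. One end consists of the two pants at its left node, joined by the annuli at that node. The other end is the analogous surface at its right node.
\end{lemma}

\begin{proof}
Work in the sphere and regard the marked points as holes. The image of $Y_{i,j}$ is a four-holed sphere, which the equator cuts into two disks. The circles $\partial D_{i,j}$ and $\partial D_{i+1,j}$ meet once in each disk. Over each disk we see a tetrahedron with truncated vertices and edges, as in \cite{agol}. Its six edges come from the two circles and the four holes. The two tetrahedra together form the exterior of their common 1-skeleton in $S^3$.

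One pair of opposite edges comes from the marked points $i+1$ and $i+j+1$. A second comes from column $j$. The third comes from columns $j\pm1$, where a marked point stands for column $1$ or $2g+1$. The double cover is branched over the first pair and the pair in odd columns, which form a 4-cycle. So the cover is the join above, and the remaining pair lifts to $E$ and $E'$. Filling in the edges that come from marked points leaves $\Theta$.

All cells are cut out by the preimage of the equator, which $\sigma$ preserves. So they agree along the pants, and this preimage meets each boundary torus in a graph containing a meridian. Finally, a tetrahedron is a product between neighborhoods of two opposite edges. For the left and right edges this product structure lifts to the cover.
\end{proof}

Thus the boundary of a block consists of four \emph{vertex faces} and of \emph{edge annuli}. A vertex face is a pair of pants or, at a bivalent vertex, an annulus in $\partial X$. An edge annulus is a ring of rectangles in $\partial X$ with core $\lambda_c$, and $\mu_c$ crosses it along a single edge. We triangulate $X$ by adding a diagonal to each of these rectangles and coning off every other cell. Each block and each boundary torus then has a bounded number of simplices, independently of $g$ and $R$. No edge annulus has an interior vertex.

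We also need a surgery presentation. Embed $V$ in $S^3$ in the standard way. Place the curves $c$ on successive parallel copies of $\partial V$, going outwards, and place $\delta$ on a last copy. Give all of them the surface framing, and add a small meridian of each $c$ with framing $-q_c$. Surgery on $\delta$ gives $(V,V)$, and each $c$ with its meridian amounts to $1/q_c$ surgery. So this framed link $\calL(q)$ presents $M(q)$.

\begin{proposition}\label{prop: output}
Suppose that $|q_c|\leq K$ for all $c$, where $K\geq1$. In time $\poly(g,R,K)$ one can compute a triangulation of $M(q)$ with $O(KgR)$ tetrahedra, a word for $\psi$ of length $O(Kg^3R)$, and a diagram of $\calL(q)$.
\end{proposition}

\begin{proof}
There are $O(gR)$ blocks and curves. Each filling slope is a normal curve with $O(K)$ arcs. We subdivide along it, attach a disk, and cone off the remaining sphere.

The word $\rho=\tau_{a_1}\cdots\tau_{a_{2g+1}}$ lifts the rotation of the sphere by one step. So each curve of $L$ is the image of a curve in row $0$ under some $\rho^i$ with $0\leq i<n$. In an even column, a curve of row $0$ is some $m_r$ or its image under the hyperelliptic involution, which has a word of length $O(g)$. In an odd column $j$, its twist is $(\tau_{a_1}\cdots\tau_{a_{j-1}})^{2j}$. Hence every $\tau_c$ has a word of length $O(g^2)$. Finally, each curve is drawn on $\partial V$ with $\poly(g)$ segments, which gives the diagram.
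\end{proof}

\section{Restricting the topology of the fillings}\label{sec: main}
We study $M(q)$ when all the $q_c$ exceed an absolute constant. Proposition \ref{prop: distance} bounds the distance. Proposition \ref{prop: slopes} lets us move any incompressible surface off the surgery tori, and Proposition \ref{prop: non-Haken} then excludes it. Lemma \ref{lm: signature} controls the signature in \eqref{eq: RT}.

The first proof orders a chain of annuli by Behrstock's inequality, a method used for instance in \cite{CLM}.

\begin{proposition}\label{prop: distance}
If $q_c\geq 50$ for all $c$, then $(V,\psi V)$ has distance at least $R/2g-1$.
\end{proposition}

\begin{proof}
For $0\leq i\leq R$, let $\Gamma_i$ consist of the twisted curves of the node $(i,g+1)$. Put $\Gamma_{-1}=\delta$ and $\Gamma_{R+1}=\psi(\delta)$. By \eqref{eq: twisted}, each component of $\Gamma_i$ crosses each component of $\Gamma_{i+1}$ for $0\leq i<R$.

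\emph{Step 1: every essential curve $x$ crosses one of any $2g$ consecutive multicurves among $\Gamma_0,\dots,\Gamma_R$.} By \eqref{eq: twisted}, a single homeomorphism carries the curves of all the nodes of $Y_{i,j}$ to their twisted versions. So if $x$ crosses no twisted curve of the bottom and top nodes, it crosses none of the left and right nodes. Suppose that $x$ crosses none of $\Gamma_r,\dots,\Gamma_{r+2g-1}$. Moving $g-1$ columns in each direction, we find that it crosses no twisted curve in rows $r+g-1$ and $r+g$. Then $x$ belongs to the pants decomposition given by the first of these rows. But then it crosses the curves in the same column of the second, a contradiction.

\emph{Step 2: $d_\gamma(\Gamma_{i-1},\Gamma_{i+1})\geq 38$ for each component $\gamma$ of $\Gamma_i$, $0\leq i\leq R$.} Let $v=(i,g+1)$ and $\gamma=\psi_v(c)$. Let $c^\pm$ consist of the curves of $(i\pm1,g+1)$, or let it be $\delta$ if there is no such node. Then $\psi_v^{-1}(\Gamma_{i\pm1})=f^\pm(c^\pm)$, where each $f^\pm$ is a product of powers of twists about curves of one layer containing $v$. The exponent of $\tau_c$ is $q_c$ in $f^+$ and $0$ in $f^-$. The curve $a_{i+g+1}$ crosses $c$ but neither $c^+$ nor $c^-$, so $d_c(c^-,c^+)\leq 2$. By (A2), $d_\gamma(\Gamma_{i-1},\Gamma_{i+1})\geq (q_c-5)-2-5\geq 38$.

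\emph{Step 3: propagation.} Say that a curve $x$ is \emph{past $i$} if it crosses a component $\gamma$ of $\Gamma_i$ with $d_\gamma(x,\Gamma_{i-1})\geq 11$. Suppose this holds with $i\geq1$, and let $\gamma'$ be any component of $\Gamma_{i-1}$. Then $d_\gamma(x,\gamma')\geq10$, so $x$ crosses $\gamma'$, and (A3) gives $d_{\gamma'}(x,\Gamma_i)\leq 5$. By Step 2 and induction,
\begin{equation}\label{eq: past}
d_{\gamma'}(x,\Gamma_{r-1})\geq 33\quad\text{for all $0\leq r<i$ and all components $\gamma'$ of $\Gamma_r$.}
\end{equation}
In particular, $x$ is past every $r<i$. If $i\geq 2g$ and $x'$ is disjoint from $x$, then Step 1, \eqref{eq: past} and (A1) show that $x'$ is past $i-2g$.

\emph{Step 4: no meridian $x$ of $V$ is past $1$.} Cutting $\Sigma$ along $\delta$ gives a sphere with $2g$ holes. The arcs of $\Gamma_0=\partial\Sigma_{0,g+1}$ join these holes in a single cycle. Make all curves geodesic in a hyperbolic metric, and suppose that $x$ is past $1$. Let $\gamma$ be a component of $\Gamma_0$, with lift $\tilde\gamma$ to the universal cover. By \eqref{eq: past} and (A1), a lift of $x$ meets two lifts of $\delta$ that cross $\tilde\gamma$ and differ by a deck translation along $\tilde\gamma$. It therefore meets, consecutively, all the lifts of $\delta$ that $\tilde\gamma$ meets between them. So any two holes joined by an arc of $\Gamma_0$ are also joined by an arc of $x$.

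Since $x$ is a meridian that crosses $\delta$, an outermost disk argument gives an essential arc of $x$ from some hole to itself. This arc separates the other holes. But those holes are connected by arcs of $x$ along the rest of the cycle, which is impossible as $x$ is simple.

\emph{Step 5: conclusion.} Let $x$ be a meridian of $\psi V$. By Step 1, it crosses a component $\gamma$ of some $\Gamma_r$ with $R-2g\leq r<R$. Steps 3 and 4 with the order of the rows reversed give $d_\gamma(x,\Gamma_{r+1})\leq10$. By Step 2, $x$ is past $r$, and hence past $R-2g$. Let $d$ be the distance of the splitting. If $R-2g(d+1)\geq1$, then $d$ applications of Step 3 give a meridian of $V$ that is past $1$. So $2g(d+1)\geq R$.
\end{proof}

We now come to the main estimate. Hatcher \cite{hatcher} observed that the boundaries of two compatible surfaces have intersection number zero. We apply this in each block separately, pairing the surface with the part of it that misses the pants. As blocks have bounded size, the error is bounded uniformly.

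\begin{proposition}\label{prop: slopes}
There is a constant $C$, independent of $g$ and $R$, with the following property. Let $G\subset X$ be an essential surface. Suppose that its boundary curves on $\partial T_c$, oriented in parallel, have total class $x_c\mu_c+y_c\lambda_c$. Then
\[
\Big|\sum_c x_cy_c\Big|\leq C\sum_c x_c^2 .
\]
\end{proposition}

\begin{proof}
We may take $x_c\geq0$. For a block $B$, let $x_B$ be the sum of the $x_c$ over the tori that meet $B$. All implied constants below are absolute.

\emph{Step 1: position.} Isotope $G$ so that $\partial G$ meets the boundary circles of the vertex faces minimally, and $G$ meets the pants in essential arcs and circles. A circle in a pair of pants is parallel to a boundary circle, say on $\partial T_c$. No essential arc can end on that boundary circle, so $x_c=0$. We remove these circles, starting with those nearest the boundary, by cutting $G$ along each and extending both sides to $\partial T_c$. The components stay $\pi_1$-injective, and we discard any boundary-parallel annuli that appear. This changes no $x_c$ and no product $x_cy_c$.

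A pair of pants contains six isotopy classes of essential arcs, with endpoints free to slide. So we can isotope $G$ near each pair of pants until its arcs are parallel copies of fixed representatives. We do the same in the annular vertex faces, and then normalize. Now $G$ is normal, and it meets the edges in the vertex faces of each block $B$ in $O(x_B)$ points. If $x_c>0$, it meets each edge annulus on $\partial T_c$ in exactly $x_c$ arcs, all spanning.

\emph{Step 2: an identity in each block.} Let $G_B$ be the vector of normal coordinates of $G\cap B$. It lies in the cone of nonnegative solutions of the matching equations of $B$ that use only the quadrilateral types of $G$. Only finitely many such cones occur, over all $g$ and $R$, and the integer points of each form a finitely generated monoid. Write $G_B$ as a sum of generators, and let $K_B$ be the sum of those that miss the vertex faces. Each remaining generator meets an edge of a vertex face, so
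\begin{equation}\label{eq: remainder}
G_B-K_B\geq0,\qquad \|G_B-K_B\|=O(x_B).
\end{equation}

Consider an oriented triangle with corners indexed cyclically by $\Z/3$. For two systems of normal arcs, with $u_r$ and $v_r$ arcs around corner $r$, put
\[
\omega(u,v)=\sum_{r\in\Z/3}(u_rv_{r+1}-u_{r+1}v_r).
\]
Sum this antisymmetric form over the boundary of an oriented tetrahedron. If $u$ bounds a normal triangle, then each of three faces contributes the difference between the weights of $v$ on two edges at that vertex, and these differences cancel. A quadrilateral pairs to zero with itself. So the sum vanishes for any two normal vectors with compatible quadrilaterals.

Now sum over the tetrahedra of $B$. Interior faces cancel, and $K_B$ has no arcs in the vertex faces. Writing $\omega_A$ for the sum over the triangles of an edge annulus $A$, we get
\begin{equation}\label{eq: isotropic}
\sum_{A\subset\partial B}\omega_A(G_B,K_B)=0 .
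\end{equation}

\emph{Step 3: one annulus.} Let $A\subset\partial B\cap\partial T_c$ be an edge annulus. It is a cyclic strip of triangles, and $\partial K_B$ meets it in some number $t$ of copies of the core. Let $y_A$ be the contribution to $y_c$ of the intersections of $\partial G$ with the edge $\mu_c\cap A$. We claim that, up to one global sign,
\begin{equation}\label{eq: annulus}
\omega_A(G_B,K_B)=2x_cy_A+O(x_B^2).
\end{equation}
If $x_c=0$, then $\partial G\cap A$ consists of cores, and the left side is zero. If $t=0$, then the left side is zero and $y_A=O(x_B)$ by \eqref{eq: remainder}.

Suppose that $x_c,t>0$. Each of the $x_c$ spanning arcs is normal, so it winds monotonically around $A$. Two disjoint spanning arcs that meet the same interior edge wind in the same direction. Since $t>0$, any two consecutive interior edges are met by a common arc. So all the arcs wind in one direction $\epsilon=\pm1$, and \eqref{eq: remainder} gives $y_A=\epsilon t+O(x_B)$. In the pairing of an arc with the core, only the first and last segments of the arc contribute. Each contributes $\epsilon$, up to a sign that depends only on the orientation of $\partial X$. Hence $\omega_A(G_B,K_B)=2\epsilon tx_c$, which proves \eqref{eq: annulus}.

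\emph{Step 4: summation.} We have $y_c=\sum_{A\subset\partial T_c}y_A+O(x_c)$, where the error comes from the annular vertex faces. By \eqref{eq: isotropic} and \eqref{eq: annulus}, $\sum_cx_cy_c=O(\sum_Bx_B^2)$. Each block meets boundedly many tori, and each torus meets boundedly many blocks. So $\sum_Bx_B^2=O(\sum_cx_c^2)$.
\end{proof}

Fix once and for all an integer $Q\geq 50$ with $Q>C$. The finite list of cones in Step 2 makes $Q$ computable, though we have not evaluated it. Since $\sum q_cx_c^2$ is positive definite for positive $q_c$, we obtain the following.

\begin{corollary}\label{col: closed}
Let $q_c\geq Q$ be rational numbers. If every boundary curve of an essential surface $G\subset X$ has the slope $y/x=q_c$ of its torus, then $G$ is closed.
\end{corollary}

It remains to treat closed surfaces in $X$. The next lemma and the conclusion that such surfaces miss a level are versions of results of Li \cite[Section 2]{li}, which extend those of Agol \cite{agol}. We give different proofs, adapted to our link.

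\begin{lemma}\label{lm: parallel}
Let $G$ be a connected, orientable, $\pi_1$-injective surface properly embedded in a block $B$. Suppose that $\partial G$ is a nonempty union of longitudes $\lambda_c$ in $\partial X$. Then $G$ is parallel to a subsurface of $\partial B$.
\end{lemma}

\begin{proof}
Move $\partial G$ into the edge annuli and cap it off with meridian disks of $\Theta$. This gives a closed surface $\widehat G$ in the triangulated $S^3$ of Lemma \ref{lm: blocks}. Isotope $G$ to minimize first the intersections of $\widehat G$ with the edges, and then those with the faces. As $G$ is incompressible and $B$ is irreducible, $\widehat G$ meets the faces in arcs and the tetrahedra in disks.

If a disk meets an edge twice, then there is an edge-compressing disk. For an edge outside $\Theta$, it reduces the number of intersections. For an edge of $\Theta$, it is a boundary compression joining two adjacent boundary circles of $G$. Incompressibility then makes $G$ a boundary-parallel annulus. So we may assume that $\widehat G$ is normal.

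Let $w$ denote edge weights, and put $w_1=w(uv)+w(u'v')$ and $w_2=w(uv')+w(u'v)$. A normal triangle contributes $1$ to the total weight of each pair of opposite edges. A quadrilateral contributes $0$ to the pair that it separates and $2$ to the other pairs.

If $w_1\neq w_2$, then all four tetrahedra contain $|w_1-w_2|/2$ quadrilaterals, of the type found in the link of $uv$ or of $uv'$, according to the sign. (The \emph{link} of a subcomplex is the boundary of its regular neighborhood.) If $w_1=w_2$, then all quadrilaterals separate $E$ from $E'$. Their number in the tetrahedron $e_r*f_s$ is $z_{rs}=(w_1-w(e_r)-w(f_s))/2$, so $z_{11}+z_{22}=z_{12}+z_{21}$. Say $z_{22}$ is the least of the four. Then $\widehat G$ has the same quadrilaterals as the disjoint union of $z_{22}$ links of $E$, $z_{12}-z_{22}$ links of $e_1$, and $z_{21}-z_{22}$ links of $f_1$.

Quadrilaterals determine a normal surface up to vertex links \cite{tollefson}. So the connected surface $\widehat G$ is the link of a vertex, of an edge, or of $E$. For an edge outside $\Theta$, the dual disk compresses $G$, because it has at least two punctures on each side. In all other cases the subcomplex lies in $\Theta$, and $G$ is parallel into $\partial B$.
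\end{proof}

\begin{proposition}\label{prop: non-Haken}
If $R\geq4n$ and $q_c\geq Q$ for all $c$, then $M(q)$ is hyperbolic and non-Haken.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: distance} and Theorem \ref{th: hempel}, $M(q)$ is hyperbolic and irreducible. Suppose that $F\subset M(q)$ is a closed, connected, orientable, incompressible surface of positive genus. Isotope $F$ to meet the solid tori $T_c$ in as few meridian disks as possible. Then $F\cap X$ is essential, so $F\subset X$ by Corollary \ref{col: closed}.

\emph{Step 1: standard position.} Make $F$ meet the pants in essential circles. These are peripheral in the pants, so we can push them along the pants into the solid tori. Now $F$ misses the pants. Thicken each pair of pants $P$ to a product $P\times I$ that misses $F$, and let $\calN$ be the union of these products and of the $T_c$. Blocks are handlebodies, so they contain no closed incompressible surface. By Lemma \ref{lm: parallel}, each component of $F$ in a block cuts off a product region. Pushing such regions out of the blocks one at a time, we get $F\subset\calN$.

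Within $\calN$, minimize the intersection of $F$ with the annuli $\partial P\times I$. The pieces of $F$ are then $\pi_1$-injective and bounded by cores of these annuli. A piece in $P\times I$ is a copy $P\times\{t\}$ or an annulus parallel into $\partial P\times I$ \cite[Proposition 3.1]{waldhausen}, and minimality excludes the latter. Since $\lambda_c$ meets the filling slope once, we can write $T_c=D^2\times S^1$ with fiber $\lambda_c$. The pieces in $T_c$ are annuli of the form $(\text{arc})\times S^1$.

Call a position of $F$ \emph{standard} if it is made of such copies of pants and such annuli. No piece is a disk, so every connected union of pieces is $\pi_1$-injective in $M(q)$. The number of copies of pants is always $-\chi(F)$. Give a pair of pants between columns $j$ and $j+1$ the value $j$, except that the folded pants get the value $0$. Choose a standard position with the largest total value.

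We will use the following observation twice. Let $G_1,G_2$ be disjoint connected unions of pieces, joined by an annulus piece $A$, with $\chi(G_2)<0$. Then $\pi_1(G_1)$ is a proper subgroup of $\pi_1(G_1\cup A\cup G_2)$, and so
\begin{itemize}
\item[$(*)$] a map from $G_1\cup A\cup G_2$ to a surface that restricts to a homotopy equivalence on $G_1$ is not $\pi_1$-injective.
\end{itemize}
In particular, no annulus piece has both ends on the same component of some $\partial P\times I$. Indeed, its union with the two adjacent copies of $P$ could be homotoped into $P$.

\emph{Step 2: turns.} Let $\Omega$ be the set of nodes $(i,j)$ with $i\geq2$ and $i+j\leq R+1$. It contains the left neighbors of each of its nodes. Let $c$ be a curve of a node in $\Omega$. On each side of $c$, a lower and an upper pair of pants are attached to $T_c$. Call an annulus piece in $T_c$ a \emph{turn} if it joins the lower and the upper pants on one side. It is a \emph{left} or \emph{right} turn according to the neighbors that this side faces. Both sides face right in column $2$, and both face left in column $2g$.

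Every other annulus piece runs from one side of $c$ to the other. So the numbers of turns on the two sides differ by half the difference between the numbers of copies of pants on them.

Suppose that a node has no turns. Then, at each of its curves, the $r$-th copy from the bottom on one side is joined to the $r$-th copy from the bottom on the other side. If the node has two curves, they therefore induce the same matching of copies. In columns $2$ and $2g$, each copy is joined to itself.

\emph{Step 3: no node of $\Omega$ has a turn.} Otherwise, choose such a node $v=(i,j)$ with $j$ minimal.

Suppose that $v$ has a left turn $A$. Follow the two copies of pants at its ends to the left. All the nodes we meet lie in $\Omega$ and have no turns. By Step 2, we obtain two disjoint surfaces $G_1,G_2$. Each has one pair of pants between any two consecutive columns from $2$ to $j$, and closes up in column $2$. Collapse $\calN$ onto the layers and apply the projection $\pi$ of Section \ref{sec: link}. This maps $G_1\cup A\cup G_2$ to $\Sigma'_v$, and it is a homotopy equivalence on $G_1$. By $(*)$, this union is not $\pi_1$-injective in $\Sigma\times(0,1)$, a contradiction.

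So $v$ has only right turns. By the count in Step 2, every side of a curve of $v$ that faces right has a turn. The innermost turns join the top copy of the lower right pants to the bottom copy of the upper right pants. Let $G$ be the union of these two copies and the innermost turns. It is parallel into the boundary of the block $B=B_{i-1,j+1}$, whose left node is $v$, and no other part of $F$ lies in between.

If $j+1<2g$, use the product structure in Lemma \ref{lm: blocks} to push $G$ across $B$. The two copies are replaced by copies of the pants at the right node of $B$, and the adjacent annuli are extended inside their solid tori. The new position is standard, and its total value is larger by $2$. This contradicts our choice.

If $j+1=2g$, then $B=Y\times[0,1]$ for a one-holed torus $Y$. The surface $G$ consists of $Y$ cut along $a$ and $Y$ cut along $b$, joined along $\partial Y$, where $a$ and $b$ meet once. So $\pi_1(G)$ is free of rank $3$ and maps onto the free group $\pi_1(Y)$ of rank $2$. This map is not injective, which is again a contradiction.

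\emph{Step 4: conclusion.} Suppose that $F$ meets a solid torus in row $2g$. Follow an adjacent copy of pants to the left and to the right. The nodes $(i,j)$ that we meet have $i\geq2$ and $i+j\leq4g$, so they lie in $\Omega$. By Steps 2 and 3, we obtain a closed surface, which must be all of $F$. It misses the solid tori of row $1$.

Thus $F$ misses all the solid tori of row $2g$, or all those of row $1$. It then also misses the pants of that row, so it is disjoint from a Heegaard surface. This is impossible, since a handlebody has free fundamental group.
\end{proof}

We turn to the phase. Let $A(q)$ be the linking matrix of $\calL(q)$, and let $s(q)$ be its signature. A curve with $q_c=0$ and its meridian split off a hyperbolic plane and leave the rest of the matrix unchanged. So $s(q)$ depends only on the sequence of nontrivial factors $\tau_c^{q_c}$ of $\psi$. Put $a=a_{g+1}$, $b=a_{g+2}$ and
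\[
\eta=\tau_b\,\tau_a^2\,\tau_b .
\]
Then $\eta(a)=a$. The meridian $a$ of $V$ meets $b$ once, so it extends to a system of meridians whose other curves miss $a\cup b$. Hence $\eta V=V$.

\begin{lemma}\label{lm: signature}
Let $R\geq 4n$.
\begin{enumerate}
\item For all integer vectors with $q_c\geq Q$, the matrix $A(q)$ is nonsingular and $s(q)$ takes the same value $s_\infty$.
\item Placing the three factors of $\eta$ in front of the nontrivial factors of $\psi$ decreases the signature by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Allow rational $q_c\geq Q$. The nullity of $A(q)$ is the first Betti number of the filling of $X$ along the slopes $y/x=q_c$. If it is positive, then a nonzero class in $H^1(X;\Z)$ vanishes on these slopes. It is dual to an essential surface whose boundary curves have these slopes. By Corollary \ref{col: closed}, this surface is closed. It has a nonseparating component, so every filling of $X$ has $b_1>0$. This contradicts Proposition \ref{prop: non-Haken}.

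So $\det A(q)\neq0$ for all rational $q_c\geq Q$. Now vary one coordinate over the reals and keep the others integral. The determinant is affine in that coordinate with integer coefficients, so it has no real zero in $[Q,\infty)$. Hence the signature is constant.

(2) The new curves are $b_1,a,b_2$, from the inside out, where $b_1,b_2$ are copies of $b$. Their meridians have framings $-1,-2,-1$. The curves $b_1,b_2$ have the same framing $f$, link each other $f$ times, and link every old component equally. The curve $a$ has framing $0$ and links $b_1$ once. It links neither $b_2$ nor any old component.

We diagonalize over $\Q$. Splitting off the three meridians contributes $-3$ to the signature, and adds $1,\frac12,1$ to the diagonal entries of $b_1,a,b_2$. Splitting off $a$ then contributes $+1$, and subtracts $2$ from the entry of $b_1$. The form on $b_1,b_2$ is now
\[
\begin{pmatrix}f-1&f\\ f&f+1\end{pmatrix}.
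\]
The vector $b_1-b_2$ is null, is orthogonal to all old components, and pairs nontrivially with $b_2$. So a hyperbolic plane splits off and leaves the old matrix. The total change is $-2$.
\end{proof}

We can now assemble the reduction. For a group $H$, let $H^N$ be the subgroup generated by all $N$-th powers.

\begin{maintheorem}\label{th: main}
Let $\phi$ be a Heegaard word of genus $g\geq2$ and length $\ell$ that presents $M$. Let $N\geq1$ and $k\geq3$ be integers, and put $\Lambda=\ell+k+N+g^2$. A deterministic algorithm computes, in time $\poly(\Lambda)$, a Heegaard word $\phi'$ of genus $g$ and length $O(Ng^4\Lambda)$. It also computes a surgery diagram, and a triangulation with $O(Ng^2\Lambda)$ tetrahedra, of the manifold $M'$ that $\phi'$ presents. They satisfy the following.
\begin{enumerate}
\item $M'$ is hyperbolic and non-Haken.
\item The splitting given by $\phi'$ has Hempel distance at least $k$. It is strongly irreducible and, if $k>2g$, it is the unique splitting of $M'$ of minimal genus.
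\item $\RT{M'}=\kappa^{\varepsilon}\RT{M}$ for every modular category $\calC$ with Vafa constant $N$, where $\varepsilon\in\{0,1\}$ is the parity of $b_1(M)$.
\item $\pi_1(M')/\pi_1(M')^N\cong\pi_1(M)/\pi_1(M)^N$.
\end{enumerate}
The same holds for an input Heegaard diagram of genus $g$ and size $m$, with $\ell=\poly(m)$.
\end{maintheorem}

\begin{proof}
The last sentence follows from Proposition \ref{prop: diagram to word}. For $0\leq r<N$, put $w_r=\eta^rh\phi h^{-1}$. Since $\eta V=V=hV_0$, each splitting $(V,w_rV)$ presents $M$. Choose $p=O(\Lambda)$ such that $p\geq k$ and each $w_r$ has at most $p$ factors, where $\tau_a^2$ counts as one factor. Let $R=n(p+1)$.

The $t$-th factor of $w_r$ is a power of the twist about a Lickorish curve. Assign its exponent to one occurrence of that curve in rows $(t-1)n+1,\dots,tn$. Assign $0$ to all other components of $L$. This gives a vector $q^r$ with $\psi=w_r$, so $M(q^r)\cong M$. Let $\hat q^r$ be the vector congruent to $q^r$ modulo $N$ whose entries lie in $[Q,Q+N)$.

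By Lemma \ref{lm: signature},
\[
s(q^r)-s(\hat q^r)=s(q^0)-s_\infty-2r .
\]
The matrices $A(q^0)$ and $A(\hat q^0)$ have the same size, and their nullities are $b_1(M)$ and $0$. So $s(q^0)-s_\infty\equiv\varepsilon\pmod 2$. We compute these two signatures in polynomial time, and choose $r$ with $s(q^r)-s(\hat q^r)\equiv\varepsilon\pmod N$. Let $M'=M(\hat q^r)$ and $\phi'=h^{-1}\psi h$, where $\psi$ now has the exponents $\hat q^r$. Proposition \ref{prop: output} gives the three presentations within the stated bounds.

Item (1) is Proposition \ref{prop: non-Haken}. Item (2) follows from Proposition \ref{prop: distance} and Theorem \ref{th: hempel}, since $R/2g-1\geq p\geq k$. The links $\calL(q^r)$ and $\calL(\hat q^r)$ differ only by multiples of $N$ in their framings, so \eqref{eq: RT} gives (3). Finally, $\pi_1(M(q))$ is the quotient of $\pi_1(X)$ by the relations $\mu_c\lambda_c^{q_c}=1$. Modulo $N$-th powers, these depend only on $q$ modulo $N$. This gives (4); compare \cite{DP}.
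\end{proof}

\begin{remark}\label{rm: phase}
The equality of invariants in \cite{EM} should be read up to the signature factor in \eqref{eq: RT}. In our setting, no construction can remove the factor $\kappa^\varepsilon$. Take the pointed modular category on $\Z/3$ with $\theta_x=\zeta^{x^2}$, where $\zeta=e^{2\pi i/3}$. Here $D=\sqrt3$, while $\kappa D$ and $\{\calL\}$ lie in $\Q(\zeta)$. If $b_1(M')=0$, then $s\equiv\#\calL\pmod2$, so $\RT{M'}\in\sqrt3\,\Q(\zeta)$. This set does not contain $\RT{S^1\times S^2}=1$.
\end{remark}

\begin{remark}
For fixed $g$ and $N$, the output word has length $O(\ell+k)$. The dependence on $k$ is optimal: each generator moves $m_1$ by at most $2$ in the curve graph, so $\phi'$ needs at least $k/2$ letters. A diagram for $\phi'$ can be computed in polynomial time in the compressed format of \cite{EM2}. The triangulation also gives an uncompressed diagram of $M'$ of polynomial size, but of larger genus.
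\end{remark}

\section{Computational reductions for quantum invariants}\label{sec: consequences}
Call an instance \emph{restricted} if it is a hyperbolic non-Haken 3-manifold, given simultaneously by a triangulation, a surgery diagram, and a Heegaard word for its unique minimal genus splitting. Theorem \ref{th: main} with $k=2g+1$ turns any triangulation, Heegaard diagram or Heegaard word into a single restricted instance. The reductions below query only restricted instances. So, unlike those of \cite{EM}, they need no assumption on how an oracle behaves on other inputs.

\subsection{Reshetikhin--Turaev invariant}
A modular category is \emph{pointed} if all its simple objects are invertible. A \emph{value-distinguishing approximation} of a nonnegative quantity decides, for fixed $0<a<b$, whether it is less than $a$ or greater than $b$, given that one of these holds.

\begin{theorem}[\cite{galindo,alagic}]\label{th: known RT}
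The exact value of $\RT{M}$ is computable in polynomial time from a surgery diagram if $\calC$ is pointed. Otherwise it is \#\texttt{P}-hard under Turing reductions, on a family of manifolds that can be triangulated in polynomial time. For the $SO(3)$ theory at a prime $r\geq5$, value-distinguishing approximation of $|\RT{M}|$ from a Heegaard word is \#\texttt{P}-hard.
\end{theorem}

\begin{corollary}
For every modular category $\calC$ that is not pointed, computing $\RT{M}$ on restricted instances is \#\texttt{P}-hard. For the $SO(3)$ theory at a prime $r\geq5$, so is value-distinguishing approximation of $|\RT{M}|$.
\end{corollary}

\begin{proof}
Replace each query $M$ in the reductions of Theorem \ref{th: known RT} by the manifold $M'$ of Theorem \ref{th: main}. Then $\RT{M}=\kappa^{-\varepsilon}\RT{M'}$, where $\varepsilon$ is computed by the algorithm and $|\kappa|=1$.
\end{proof}

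\subsection{Turaev--Viro invariant}
The Turaev--Viro invariant of a spherical fusion category $\mathcal{A}$ equals the RT invariant of its Drinfeld center $\mathcal{Z}(\mathcal{A})$, for which $\kappa=1$ \cite{TV}. Theorem \ref{th: main} therefore preserves it exactly. Galindo \cite{galindo} proved that computing it from a triangulation takes polynomial time if $\mathcal{Z}(\mathcal{A})$ is pointed, and is \#\texttt{P}-hard otherwise.

\begin{corollary}
If $\mathcal{Z}(\mathcal{A})$ is not pointed, then computing the Turaev--Viro invariant of $\mathcal{A}$ on restricted instances is \#\texttt{P}-hard.
\end{corollary}

\subsection{Finite quotients and covers}
The reduction also applies to problems about the fundamental group.

\begin{corollary}
Fix a finite nonabelian simple group $H$ and an integer $d\geq5$. On restricted instances, counting the normal subgroups of $\pi_1(M)$ with quotient $H$ is \#\texttt{P}-hard under parsimonious reductions. Deciding whether $M$ has a connected $d$-sheeted cover is \texttt{NP}-hard on restricted instances.
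\end{corollary}

\begin{proof}
Kuperberg and Samperton \cite[Theorem 1.1 and Corollary 1.3]{KS} proved both statements for triangulated homology spheres. Apply Theorem \ref{th: main} with $N=|H|$ or $N=d!$. Every homomorphism to $H$, or to the symmetric group on $d$ letters, kills $N$-th powers. So item (4) preserves the answer.
\end{proof}

\end{document}
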